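# Identifying Every Mediation Pathway in Longitudinal Data with Treatment-Induced Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a treatment affects a distal outcome through a sequence of mediators and time-varying covariates, natural effects along most pathways are not identified, because the covariates are recanting witnesses. We show that this obstacle disappears at first order when the intermediate variables are continuous and respond differentiably to their causes. Integrating products of individual-level slopes splits each participant's treatment effect exactly over all directed paths, for a binary treatment or a continuous dose. We prove that, without unmeasured confounding, the mean of every component is point identified by a product of conditional quantile slopes. No rank preservation, monotonicity or restriction on interactions is needed. With unmeasured confounding, we give a necessary and sufficient graphical criterion for identification of any linear combination of the components. In the basic recanting witness graph, we show that the resulting indirect effect is the only identified linear summary of the cross-world means that is correct under no mediation and under full mediation. For binary treatments we derive the efficient influence function and a multiply-robust estimator.

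*Keywords:* excursion effect, intermediate confounding, nonparametric identification, path-specific effect, recanting witness

## 1 Introduction

Mobile health studies record treatments, short-term responses and covariates at many decision points, and measure a distal outcome at the end. Investigators want to know which of the intermediate variables carry the treatment effect. In the HeartSteps trial, an activity prompt may change long-term activity through the walk that follows it, through walks on later days, or through changes in mood and routine that themselves affect later walks.

Qian (2025) answered this question for the mediator measured immediately after a treatment, assuming that no confounder arises between the two. That paper leaves open mediation through later mediators, finer pathways, and intermediate confounding. All three run into the same obstacle. A covariate that is affected by treatment and affects both a later mediator and the outcome is a *recanting witness*, and the natural indirect effect (Robins and Greenland, 1992; Pearl, 2001) is then not identified (Avin et al., 2005; Shpitser, 2013). With $K$ ordered intermediate variables there are $2^K$ paths, but the standard identified decomposition has only $K+1$ components (Daniel et al., 2015; Zhou, 2022).

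Existing remedies each give something up. Randomized interventional effects (VanderWeele and Tchetgen Tchetgen, 2017) can be nonzero when no individual has an indirect effect (Miles, 2023). Recanting twin effects leave a remainder that belongs to no path (Díaz, 2024; Le et al., 2026). Other approaches restrict interactions or the joint law of counterfactuals (Robins and Richardson, 2010; Tchetgen Tchetgen and VanderWeele, 2014), or give bounds (Levis and Bonvini, 2026).

Our first contribution is an *exact and identified decomposition over all paths*. We follow each participant from the untreated to the treated state and accumulate the natural path-specific effects of small increments. The resulting components add up to the individual treatment effect. We prove that all of their means are identified in the usual independent-errors model, whatever the number of recanting witnesses, if the intermediate variables are continuous and respond differentiably (Theorem 3.1).

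Our second contribution is a *complete identification criterion under unmeasured confounding* (Theorem 3.2). For every acyclic graph with hidden common causes, we partition the paths into explicit cells. A combination of path effects is identified if and only if its coefficients are constant on each cell. This plays the role that the recanting district criterion of Shpitser (2013) plays for natural effects.

Our third contribution is a *uniqueness theorem*. Natural effects of finite contrasts remain unidentified in our model. In the basic recanting witness graph we determine exactly which linear summaries of them can be learned, and show that these single out our estimand (Theorem 3.4). Finally, we construct efficient estimators (Theorems 4.1 and 4.2).

The work builds on several earlier ideas. Products of slopes along paths are due to Wright (1934). Attribution by integrating derivatives goes back to Aumann and Shapley (1974), and attribution along paths of a *known* model is used in machine learning (Sundararajan et al., 2017; Wang et al., 2021). The closest work is Kawakami and Tian (2026). They integrate local natural effects (see also Knafl et al., 2017) over a dose, and identify the result for one mediator without intermediate confounding. Our dose estimand extends theirs to paths. The one-equation identity behind our proofs is due to Hoderlein and Mammen (2007). Chesher (2003) used quantile slopes in triangular systems under monotonicity, and Kasy (2022) studied the failure of the one-equation identity for vector responses. To our knowledge, identification in the presence of recanting witnesses, the complete criterion and the uniqueness theorem are new.

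Section 2 defines the effects. Section 3 gives the assumptions and identification results. Section 4 treats estimation, and Section 5 discusses limitations. Proofs are in the appendices.

## 2 Cumulative Path-Specific Excursion Effects

### 2.1 Data Structure

A participant's record is $(X_1,A_1,M_1,\ldots,X_T,A_T,M_T,Y)$, consisting of covariates, treatments, mediators and a distal outcome. Fix a decision point $t$. Write $A=A_t$, let $H$ be the history before $A$, and let $I$ indicate eligibility for treatment. The treatment is either binary or a dose in $[0,1]$.

As in Qian (2025), an excursion changes $A$ and leaves the other assignment rules alone, and its effect is zero when $I=0$. Until Section 4 we condition on an eligible history $H$ and suppress it. Population effects are obtained by averaging over $H$.

List the scalar variables recorded after $A$ in causal order as $V_1,\ldots,V_N$, with $V_N=Y$, and put $V_0=A$. The list may include covariates that arise between $A_t$ and $M_t$. Later treatments whose assignment does not depend on $V_0,\ldots,V_N$ are placed in $H$. Remark 2 covers adaptive assignment and other discrete variables.

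A graph $\mathcal G$ on $\{0,\ldots,N\}$ has directed edges $i\to j$ with $i<j$. It may also have bidirected edges $i\leftrightarrow j$ with $i,j\ge1$, each representing an unmeasured common cause. The variables satisfy

$$V_j=f_j(V_{\mathrm{pa}(j)},U_j,\varepsilon_j),\qquad j=1,\ldots,N, \tag{2.1}$$

where $U_j$ collects the unmeasured causes on the bidirected edges at $j$. The error $\varepsilon_j$ may have any dimension, so every participant may have a different response function. We discard variables with no directed path to $Y$.

#### 2.1.1 Additional Notation

We write $\mathrm{pa}(j)$ and $\mathrm{ch}(j)$ for parents and children. A *district* is a connected component of $\{1,\ldots,N\}$ under the bidirected edges. A *path* is a directed path, from $A$ to $Y$ unless other endpoints are given. The individual slope on the edge $i\to l$ is

$$b_{il}=\frac{\partial f_l}{\partial v_i}(V_{\mathrm{pa}(l)},U_l,\varepsilon_l).$$

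A superscript on $b_{il}$ indicates the solution of (2.1) at which it is evaluated. We write $\partial_i$ for $\partial/\partial v_i$.

### 2.2 Effects Along a Path

**Definition 2.1 (Dose).** For a path $\pi$, let $b^{a}_{il}$ denote the slopes under dose $a$, and define

$$\Delta_\pi=\int_0^1\prod_{(i\to l)\in\pi}b_{il}^{a}\,da,\qquad \tau_\pi(a)=E\prod_{(i\to l)\in\pi}b_{il}^{a},\qquad \theta_\pi=E\Delta_\pi .$$

A binary treatment has no intermediate values, but the variables it acts on do. Fix an order of the children of $A$ in which the members of each district are consecutive. If there are no bidirected edges, order them from latest to earliest. Start with $A=0$ in every equation, and switch to $A=1$ in one equation at a time.

When equation $j$ is switched, its other arguments stay fixed and $V_j$ moves from some value $V_j^0$ to a value $V_j^1$. Let $(j,s)$ denote the solution in which $V_j$ is set to $s$ and all other equations receive their current treatment values.

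**Definition 2.2 (Binary treatment).** For a path $\pi$ with first edge $0\to j$, define

$$\Delta_\pi=\int_{V_j^0}^{V_j^1}\prod_{(i\to l)\in\pi,\ i\neq0}b_{il}^{(j,s)}\,ds,\qquad \theta_\pi=E\Delta_\pi .$$

The integral is oriented, and an empty product equals 1.

We call $\theta_\pi$ the *cumulative effect along $\pi$*. For a set $\Pi$ of paths, $\Delta_\Pi$ and $\theta_\Pi$ are the corresponding sums.

Let $Y(\Pi;a',a)$ be the usual nested counterfactual in which treatment $a'$ is transmitted along the paths in $\Pi$ and $a$ along all others (Shpitser, 2013). If $\Pi$ consists of the paths through some mediator, this is $Y\{a,\bar M(a')\}$, where $\bar M$ is the mediator process.

**Proposition 2.1.** *Suppose the $f_j$ are continuously differentiable in their continuous parents. For every participant:*

1. $\sum_\pi\Delta_\pi=Y(1)-Y(0)$.
2. *For a dose, $\Delta_\Pi=\int_0^1\partial_{a'}Y(\Pi;a',a)|_{a'=a}\,da$. Hence $\Delta_\Pi=0$ if $Y(\Pi;a',a)$ never depends on $a'$, and $\Delta_\Pi\ge0$ if it is always nondecreasing in $a'$.*
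3. *For a binary treatment, the $\Delta_\pi$ with first edge $0\to j$ sum to the change in $Y$ caused by switching equation $j$. Also, $\Delta_\pi=0$ if $V_j^0=V_j^1$, or if at each intermediate $s$ some later edge of $\pi$ has zero slope.*

*Proof.* By the chain rule, $\partial_{a'}Y(\Pi;a',a)$ at $a'=a$ is the sum over $\pi\in\Pi$ of the products of slopes. Likewise, the derivative in $s$ of $Y$ in the solution $(j,s)$ is the sum of the products over paths from $j$ to $Y$. Integrating gives parts 2 and 3. Part 1 follows by taking all paths in part 2, or by summing over the switches in part 3. ∎

Part 2 shows that the dose effects satisfy the sharp null and monotonicity criteria of Miles (2023). In a linear model, $\theta_\pi$ is Wright's product of coefficients.

**Example 2.1.** Suppose $A$ is binary, $V_1=M_t$, and there are no bidirected edges. Let $\Pi_k$ consist of the paths whose first mediator is $M_{t+k}$, and let $\Pi_{\rm dir}$ consist of those that meet no mediator. The total excursion effect is

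$$E\{Y(1)-Y(0)\}=\theta_{\Pi_{\rm dir}}+\sum_{k=0}^{T-t}\theta_{\Pi_k}. \tag{2.2}$$

By part 3, $\theta_{\Pi_0}=E[Y\{1,M_t(1)\}-Y\{1,M_t(0)\}]$, which is the natural indirect excursion effect of Qian (2025). The other terms divide that paper's direct effect into mediation at each lag and a part that involves no mediator.

**Example 2.2.** Let $A$ be binary and affect a covariate $L$, with $M=L+\varepsilon_M$ and $Y=LM+\varepsilon_Y$. The natural effect along $A\to L\to M\to Y$ is $L(0)\{L(1)-L(0)\}$. Its mean involves the unknown covariance of $L(0)$ and $L(1)$. The cumulative effect is $\{L(1)^2-L(0)^2\}/2$, whose mean involves only the two marginal laws. We show next that the dependence on unobservable joint laws always cancels in this way.

## 3 Causal Assumptions and Identification

**Assumption 3.1.** The following hold, with bounds that do not depend on $H$.

(a) *(Independent errors.)* The treatment $A$, the unmeasured causes on distinct bidirected edges, and $\varepsilon_1,\ldots,\varepsilon_N$ are mutually independent.

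(b) *(Positivity and continuity.)* $A$ has positive mass at 0 and 1, or a positive density on $[0,1]$. Each $V_j$ takes values in a fixed interval. The function

$$F_j(y\mid x,U_j)=P\{f_j(x,U_j,\varepsilon_j)\le y\mid U_j\}$$

is continuously differentiable in $y$ and in the continuous components of $x$, with uniformly bounded gradient. Its density $k_j=\partial F_j/\partial y$ is positive.

(c) *(Differentiable responses.)* $f_j$ is continuously differentiable in its continuous parents. These derivatives are bounded in absolute value by some $C_j(\varepsilon_j)$ with $EC_j(\varepsilon_j)<\infty$. For binary $A$, also $|f_j(1,\cdot)-f_j(0,\cdot)|\le C_j(\varepsilon_j)$.

Part (a) is the standard model for natural effects, and it allows treatment-induced confounding. Part (c) is the additional causal assumption. It allows slopes to differ in size and sign between participants, to depend on all parents, and to change participants' ranks.

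An effect is *identified* if it takes the same value in any two models that have graph $\mathcal G$, satisfy Assumption 3.1, and give the same observed law.

### 3.1 Identification of All Paths

Without bidirected edges, $F_l$ is the observed conditional distribution function of $V_l$ given its parents. Define

$$K_{il}(v)=-\partial_iF_l(v_l\mid v_{\mathrm{pa}(l)}),\qquad \beta_{il}=K_{il}/k_l .$$

Thus $\beta_{il}$ is the slope in $v_i$ of the conditional quantile function of $V_l$, evaluated at the participant's own rank. For an edge leaving a binary treatment, put instead

$$K_{0l}=F_l(v_l\mid A=0,\cdot)-F_l(v_l\mid A=1,\cdot).$$

Let

$$\Lambda_\pi(F)=\int\prod_{(i\to l)\in\pi}K_{il}\ \prod_{l\notin\pi}k_l\ dv_1\cdots dv_N. \tag{3.1}$$

For a dose, all factors are evaluated at $A=a$. For a binary treatment and first edge $0\to j$, the factor of each node $l\ne j$ is evaluated at the treatment value that equation $l$ holds when $j$ is switched.

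**Theorem 3.1 (Identification of all paths).** *Suppose Assumption 3.1 holds and $\mathcal G$ has no bidirected edges. Then $\theta_\pi$ is identified for every path $\pi$. For a binary treatment, $\theta_\pi=\Lambda_\pi(F)$. For a dose, $\tau_\pi(a)=\Lambda_\pi(F)$, and moreover*

$$E\Big(\prod_{(i\to l)\in\pi}b_{il}\ \Big|\ A,V_1,\ldots,V_N\Big)=\prod_{(i\to l)\in\pi}\beta_{il}. \tag{3.2}$$

In particular, every term of (2.2) is identified. For a binary treatment in the complete graph on $A,L,M,Y$, with outcome regression $\mu$, the theorem gives

$$\theta_{A\to L\to M\to Y}=\iint\{F_L(l\mid0)-F_L(l\mid1)\}\,\{-\partial_lF_M(m\mid1,l)\}\,\partial_m\mu(1,l,m)\,dm\,dl .$$

**Remark 1 (Why the witness does no harm).** A finite natural contrast uses the witness at two treatment levels at once, so it depends on their joint law. A product of slopes uses each equation once and is linear in its slope. For a scalar response, the mean slope at each response level is determined by how the distribution function moves. Consequently, the rank-preserving model built from the conditional quantile functions gives the right answer even when it is false.

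**Remark 2 (Discrete variables).** The proof of Theorem 3.1 uses continuity and differentiability only for the nodes on $\pi$. Other nodes may be discrete or vector valued, provided their conditional supports depend neither on $A$ nor on the continuous variables. Then $k_l$ is a density with respect to a suitable measure. Eligibility indicators and adaptively randomized later treatments are therefore allowed, and every path that avoids them has an identified effect.

The total effect minus these path effects is identified too. If the discrete variables change finitely often during each participant's transition, this difference is the mean of the sum of the resulting jumps in $Y$. We do not divide it further.

### 3.2 A Complete Criterion Under Unmeasured Confounding

We return to continuous $V_1,\ldots,V_N$ and allow any bidirected edges.

**Definition 3.1 (Routes and cells).**

- A node is *free* if none of its children lies in its own district. In particular, $A$ and $Y$ are free.
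- A *bundle* at a free node $z$ is a nonempty set $S=\mathrm{ch}(z)\cap D$, where $D$ is a district.
- The *exit* of $S$ is the first free node that lies on every path from $S$ to $Y$. It may belong to $S$.
- A *route* is a sequence $(z_0,S_1,z_1,\ldots,S_m,z_m)$ with $z_0=A$ and $z_m=Y$, in which $S_i$ is a bundle at $z_{i-1}$ and $z_i$ is its exit.
- The *cell* of a route is the set of paths that, for each $i$, pass through $z_{i-1}$ and move next to a node of $S_i$.

Each path belongs to exactly one cell: its first edge determines $S_1$, it must pass through the exit $z_1$, its next edge determines $S_2$, and so on. Bundles and exits can be computed in polynomial time. Without bidirected edges, each cell is a single path.

Given a route, define the *cut model* by changing the arguments of (2.1) as follows.

- For $0\le i<m$, the equations in $S_{i+1}$ receive a constant $x_i$ in place of $V_{z_i}$.
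- For $1\le i<m$, all other equations receive a constant $x_i'$ in place of $V_{z_i}$.
- The children of $A$ outside $S_1$ receive the dose $a$ or, in the binary case, the values they hold while $S_1$ is switched.

Each $V_{z_i}$, $i\ge1$, is still generated by its own equation. Let $Q(y\mid x,x')$ be the joint distribution function of $(V_{z_1},\ldots,V_{z_m})$ in the cut model.

**Theorem 3.2 (Complete criterion).** *Suppose Assumption 3.1 holds, and let $w$ assign a real number to each path. For either type of treatment, $\sum_\pi w(\pi)\theta_\pi$ is identified if and only if $w$ is constant on every cell. The same is true of $\sum_\pi w(\pi)\tau_\pi(a)$ at each dose $a$. In particular, $\theta_\Pi$ is identified if and only if $\Pi$ is a union of cells.*

*For the cell $\mathcal C$ of a route, $Q$ is identified and*

$$\sum_{\pi\in\mathcal C}\tau_\pi(a)=(-1)^m\int\frac{\partial^mQ(y\mid x,x')}{\partial x_0\cdots\partial x_{m-1}}\bigg|_{x_0=a,\ x_i=x_i'=y_i\ (1\le i<m)}dy_1\cdots dy_m. \tag{3.3}$$

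*For a binary treatment, $\theta_{\mathcal C}$ is given by the same formula with $\partial/\partial x_0$ replaced by the difference between $x_0=1$ and $x_0=0$.*

**Corollary 3.3.** *If every bidirected edge joins two mediators, then the effect through the whole mediator process and the direct effect $\theta_{\Pi_{\rm dir}}$ are identified.*

*Proof.* Every other node is free, and it forms a one-element bundle at each free parent and is the exit of that bundle. So a route either contains a bundle of mediators, in which case all paths in its cell meet a mediator, or its cell is a single path that meets none. ∎

Thus the mediators may share arbitrary hidden causes while treatment-induced covariates confound their effect on $Y$.

**Example 3.1.** Let $A$ affect two confounded covariates $L_1\leftrightarrow L_2$, both of which affect only $W$. Let the remaining edges be $W\to M$, $M\to Y$ and $W\to Y$. The exit of $\{L_1,L_2\}$ is $W$. The effect through $M$ is identified although $W$ is a recanting witness, whereas the effect through $L_1$ is not. If we add $L_1\to Y$, the exit becomes $Y$ and only the total effect is identified.

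### 3.3 Uniqueness

One may ask whether some other summary of the natural effects could also be identified. Consider the complete graph on $A,L,M,Y$ without bidirected edges, with $L,M\in[-1,1]$ and $Y\in\mathbb R$. Here $\partial_2$ denotes the derivative in the second argument.

**Theorem 3.4 (Uniqueness).**

(a) *For a dose, let $\Theta(a,a')=E\,Y\{a,M(a')\}$. Let $\mathcal T$ be a continuous linear functional on $C^\infty([0,1]^2)$. Then $\mathcal T(\Theta)$ is identified among models with smooth $\Theta$ if and only if it depends on $\Theta$ only through the functions $\Theta(a,a)$ and $\partial_2\Theta(a,a)$, up to terms that are the same for all models with the same observed law.*

*More precisely, identification forces $\mathcal T$ to vanish on every function $(a-a')^2R(a,a')$ with $R$ smooth, and every $\mathcal T$ that vanishes on these functions is identified.*

*Suppose that an identified $\mathcal T$ also satisfies $\mathcal T(\Theta)=0$ whenever $\Theta$ does not depend on $a'$, and $\mathcal T(\Theta)=\Theta(1,1)-\Theta(0,0)$ whenever $\Theta$ does not depend on $a$. Then $\mathcal T(\Theta)=\theta_\Pi$, where $\Pi$ is the set of paths through $M$.*

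(b) *For a binary treatment, fix the equations of $M$ and $Y$ and the marginal laws of $L(0)$ and $L(1)$. Let $c(l,l')=E\,Y\{1,l,M(1,l')\}$. Let $\kappa$ be continuous and agree with the natural effect to first order:*

$$\kappa(l,l')=c(l,l')-c(l,l)+o(|l'-l|)\quad\text{as }l'\to l,\text{ for each } l.$$

*If $E\kappa\{L(0),L(1)\}$ is the same for all joint laws with the given marginals, then it equals $\theta_{A\to L\to M\to Y}$.*

Part (a) shows that differentiability does not identify $\Theta(a,a')$ at any $a\ne a'$. The data determine the cross-world means to first order at the diagonal, and cumulative effects are built from exactly this information.

## 4 Estimation of Cumulative Path Effects

### 4.1 Efficient Influence Function

We treat a binary treatment and restore the history $H$. Write $F_l^a$ and $k_l^a$ for the conditional distribution function and density of $V_l$ given $(H,A=a,V_1,\ldots,V_{l-1})$, and put $g(a)=P(A=a\mid H)$.

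**Assumption 4.1.** The graph is complete and has no bidirected edges, and each $V_l$ takes values in $[0,1]$. There is a constant $C$ such that, for eligible $H$, each $F_l^a$ is twice continuously differentiable in $(v_1,\ldots,v_l)$ with derivatives bounded by $C$, and $k_l^a,\,g(a)\ge1/C$.

Fix weights $w$ and put $\Lambda=\sum_\pi w(\pi)\Lambda_\pi$. The estimand is $\theta=E\{I\,\Lambda(F)\}$.

For a path $\pi$ with first edge $0\to j$, delete the factor of node $l$ from the integrand of (3.1) and integrate over $v_{l+1},\ldots,v_N$. Call the result $W_{\pi l}(v_1,\ldots,v_l)$. Define $\gamma_l^a=\sum_\pi w(\pi)\gamma_{\pi l}^a$, where

$$\gamma_{\pi l}^a=\begin{cases}\mathbb 1\{a=\mathbb 1(l>j)\}\,W_{\pi l}, & l\notin\pi,\\[2pt] (1-2a)\int_{v_l}^1W_{\pi l}(v_1,\ldots,v_{l-1},y)\,dy, & l=j,\\[2pt] a\int_{v_l}^1\partial_iW_{\pi l}(v_1,\ldots,v_{l-1},y)\,dy, & (i\to l)\in\pi,\ i\ge1.\end{cases}$$

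Finally, let

$$\phi(F,g)=I\bigg[\Lambda(F)+\sum_{l=1}^N\frac{\gamma_l^A-\int\gamma_l^Ak_l^A\,dv_l}{g(A)\prod_{i<l}k_i^A}\bigg], \tag{4.1}$$

evaluated at the participant's data.

**Theorem 4.1 (Efficient influence function).** *Under Assumptions 3.1 and 4.1, the nonparametric efficient influence function of $\theta$ is $\phi(F,g)-\theta$.*

### 4.2 A Multiply-Robust Estimator

We use cross-fitting (Chernozhukov et al., 2018) with a fixed number of equally sized folds of the $n$ independent participants.

**Stage 1.** For each fold, estimate $(F,g)$ from the other folds, using estimates that satisfy the bounds in Assumption 4.1.

**Stage 2.** Let $\tilde\theta$ be the sample mean of $\phi(\hat F,\hat g)$, where each participant is evaluated with the estimates that exclude that participant's fold.

Let $e_0=\|\hat g-g\|$ and $e_l=\|\nabla_v(\hat F_l-F_l)\|$, each maximized over folds. The norm is $L_2$ with respect to the law of $H$ on $\{I=1\}$, counting measure on $a$, and Lebesgue measure on $v$.

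**Theorem 4.2 (Consistency and asymptotic normality).** *Under Assumptions 3.1 and 4.1,*

$$\tilde\theta-\theta=O_P\Big(n^{-1/2}+\sum_{0\le i<l\le N}e_ie_l\Big).$$

*Suppose further that all $e_l=o_P(1)$, that the second derivatives of each $\hat F_l$ are $L_2$-consistent, and that $e_ie_l=o_P(n^{-1/2})$ for all $i<l$. Then*

$$\sqrt n(\tilde\theta-\theta)\to N\big(0,\mathrm{Var}\,\phi(F,g)\big)$$

*in distribution, and the sample variance of $\phi(\hat F,\hat g)$ is consistent for the limiting variance.*

**Remark 3 (Multiple robustness).** No squared error appears in the bound, so $\tilde\theta$ is consistent when any one of the $N+1$ nuisance components is misspecified. In a micro-randomized trial, $e_0=0$. Projections of the effects on functions of $t$, as used by Qian (2025), are linear combinations of such estimands, and the influence functions combine accordingly.

## 5 Discussion

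For continuous variables with differentiable responses, treatment-induced confounding does not prevent an exact, identified and individually meaningful decomposition of a treatment effect. This gives mediation effects at every lag and through the whole mediator process. The remaining obstacle is unmeasured confounding, and Theorem 3.2 describes exactly what it costs.

There are four limitations. First, independent errors and differentiability are assumptions about counterfactuals and cannot be verified from data. Simultaneously measured covariates without a credible causal order should be joined by bidirected edges, which coarsens the decomposition.

Second, paths through discrete variables are not separated.

Third, the binary-treatment effects depend on the switching order, as the pure and total natural effects do. Their null property concerns all values between $V_j^0$ and $V_j^1$, not only the endpoints.

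Fourth, the estimation theory is for fixed $N$ and requires estimated conditional distributions. Long studies will need Markov or other structure, and we have not studied finite-sample performance.

## Supplementary Materials

Appendix A proves Theorem 3.1, Appendix B proves Theorem 3.2, Appendix C proves Theorem 3.4, and Appendix D proves Theorems 4.1 and 4.2.

## References

Aumann, R. J. and Shapley, L. S. (1974). *Values of Non-Atomic Games*. Princeton University Press.

Avin, C., Shpitser, I. and Pearl, J. (2005). Identifiability of path-specific effects. *Proc. IJCAI*, 357–363.

Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. *Econometrics Journal* 21, C1–C68.

Chesher, A. (2003). Identification in nonseparable models. *Econometrica* 71, 1405–1441.

Daniel, R. M., De Stavola, B. L., Cousens, S. N. and Vansteelandt, S. (2015). Causal mediation analysis with multiple mediators. *Biometrics* 71, 1–14.

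Díaz, I. (2024). Non-agency interventions for causal mediation in the presence of intermediate confounding. *JRSS B* 86, 435–460.

Hoderlein, S. and Mammen, E. (2007). Identification of marginal effects in nonseparable models without monotonicity. *Econometrica* 75, 1513–1518.

Kasy, M. (2022). Who wins, who loses? Identification of conditional causal effects, and the welfare impact of changing wages. *Journal of Econometrics* 226, 155–170.

Kawakami, Y. and Tian, J. (2026). Cumulative natural direct and indirect effects for causal mediation analysis. arXiv:2606.22165.

Knafl, G. J. et al. (2017). Incorporating nonlinearity into mediation analyses. *BMC Medical Research Methodology* 17, 45.

Le, T. T. K., Tu, P. H. T., Ngo, N. L. and Vo, T.-T. (2026). On the magnitude, sign and ranking of recanting-twin path-specific effects. arXiv:2607.25709.

Levis, A. W. and Bonvini, M. (2026). Sharp mediation analysis with recanting witnesses. arXiv:2612.15458.

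Miles, C. H. (2023). On the causal interpretation of randomised interventional indirect effects. *JRSS B* 85, 1154–1172.

Pearl, J. (2001). Direct and indirect effects. *Proc. UAI*, 411–420.

Qian, T. (2025). Dynamic causal mediation analysis for intensive longitudinal data. arXiv:2506.20027.

Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. *Epidemiology* 3, 143–155.

Robins, J. M. and Richardson, T. S. (2010). Alternative graphical causal models and the identification of direct effects. In *Causality and Psychopathology*. Oxford University Press.

Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. *Cognitive Science* 37, 1011–1035.

Shpitser, I. and Pearl, J. (2006). Identification of joint interventional distributions in recursive semi-Markovian causal models. *Proc. AAAI*.

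Sundararajan, M., Taly, A. and Yan, Q. (2017). Axiomatic attribution for deep networks. *Proc. ICML*.

Tchetgen Tchetgen, E. J. and VanderWeele, T. J. (2014). Identification of natural direct effects when a confounder of the mediator is directly affected by exposure. *Epidemiology* 25, 282–291.

Tian, J. and Pearl, J. (2002). A general identification condition for causal effects. *Proc. AAAI*.

VanderWeele, T. J. and Tchetgen Tchetgen, E. J. (2017). Mediation analysis with time varying exposures and mediators. *JRSS B* 79, 917–938.

Wang, J., Wiens, J. and Lundberg, S. (2021). Shapley flow: a graph-based approach to interpreting model predictions. *Proc. AISTATS*.

Wright, S. (1934). The method of path coefficients. *Annals of Mathematical Statistics* 5, 161–215.

Zhou, X. (2022). Semiparametric estimation for causal mediation analysis with multiple causally ordered mediators. *JRSS B* 84, 794–821.

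## Appendix A. Proof of Identification Result (Theorem 3.1)

### A.1 Lemmas for Identification

Both lemmas hold conditionally on the unmeasured causes $U$, which we suppress. The first is a form of the identity of Hoderlein and Mammen (2007).

**Lemma A.1.** *Let $i$ be a continuous parent of $l$. For every value $x$ of the parents and every bounded measurable $\xi$,*

$$E\big[\xi\{f_l(x,\varepsilon_l)\}\,\partial_if_l(x,\varepsilon_l)\big]=\int\xi(y)K_{il}(y\mid x)\,dy .$$

*Moreover, $\int|K_{il}|\,dy\le EC_l$.*

*Proof.* Let $\xi$ be continuous with compact support in the interior of the state space, and put $\Xi(y)=\int_y^\infty\xi$. By Fubini's theorem,

$$E\,\Xi\{f_l(x,\varepsilon_l)\}=\int\xi(y)F_l(y\mid x)\,dy .$$

Differentiate both sides in $x_i$, using dominated convergence and Assumption 3.1(b) and (c). This gives the identity for such $\xi$.

The left side of the identity defines a signed measure with total variation at most $EC_l$, and it has no atoms because $V_l$ has a density. This measure therefore has density $K_{il}$, which gives both claims. ∎

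**Lemma A.2.** *Consider (2.1), possibly with some arguments replaced by constants. Let $\mathcal E$ be a set of edges with distinct heads, none leaving a binary treatment. For bounded measurable $\xi$,*

$$E\Big\{\xi(V)\prod_{e\in\mathcal E}b_e\Big\}=\int\xi(v)\prod_{e\in\mathcal E}K_e\prod_{l\text{ not a head}}k_l\ dv. \tag{A.1}$$

*If $\mathcal E$ also contains one edge $0\to j$ leaving a binary treatment, then (A.1) holds with its left side replaced by*

$$E\int_{V_j^0}^{V_j^1}\xi(V^{(j,s)})\prod_{e\in\mathcal E\setminus\{0\to j\}}b_e^{(j,s)}\,ds .$$

*All integrals converge absolutely.*

*Proof.* Integrate out $\varepsilon_N,\varepsilon_{N-1},\ldots,\varepsilon_1$ in turn. At step $l$, the error $\varepsilon_l$ is independent of all earlier errors. The remaining integrand depends on it only through $V_l$ and, if $l$ is the head of some $e\in\mathcal E$, through the factor $b_e$. The step therefore produces an integral against $k_l$ or, by Lemma A.1, against $K_e$. These kernels have total variation at most $1$ and $EC_l$, which gives absolute convergence.

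In the binary case, write the oriented integral as

$$\int\{\mathbb 1(V_j^0\le s)-\mathbb 1(V_j^1\le s)\}(\cdots)\,ds .$$

With $V_j$ set to $s$, the error $\varepsilon_j$ appears only in the braces. Their mean given the earlier errors is $K_{0j}(s\mid\cdot)$, and their absolute integral over $s$ is at most $C_j(\varepsilon_j)$. The other steps are unchanged. ∎

### A.2 Proof of Theorem 3.1

Take $\mathcal E$ to be the edges of $\pi$ and $\xi=1$ in Lemma A.2. This gives $\tau_\pi(a)=\Lambda_\pi(F)$ for a dose and $\theta_\pi=\Lambda_\pi(F)$ for a binary treatment.

For a dose and general $\xi$, the right side of (A.1) equals $E\{\xi(V)\prod_{e\in\pi}\beta_e\mid A=a\}$, which gives (3.2).

Finally, by positivity and continuity, the observed law determines each $F_l$ everywhere. ∎

With bidirected edges, the same argument given $U$ shows that

$$\tau_\pi(a)\ \text{(dose)},\quad\theta_\pi\ \text{(binary)}\quad\text{equal}\quad E\,\Lambda_\pi\{F(\cdot\mid U)\}. \tag{A.2}$$

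## Appendix B. Proof of the Complete Criterion (Theorem 3.2)

### B.1 Sufficiency

It suffices to prove (3.3) and its binary version for one route.

**Step 1: The law of the cut model is identified.** For a district $D$, put

$$q_D=E\prod_{j\in D}k_j(v_j\mid v_{\mathrm{pa}(j)},U_j).$$

Different districts have independent unmeasured causes, so for every $l$,

$$p(v_1,\ldots,v_l\mid a)=\prod_DE\prod_{j\in D,\,j\le l}k_j .$$

These functions are positive and continuous, so the observed law determines them everywhere. Taking successive ratios gives the factorization of Tian and Pearl (2002):

$$q_D=\prod_{j\in D}p(v_j\mid a,v_1,\ldots,v_{j-1}).$$

Each $z_i$ is free, so it is not a parent of any node in its own district. Each bundle contains all children of $z_i$ in one district. Hence, in the cut model, all children of $z_i$ in a given district receive the same constant. This also holds for $z_0=A$, because districts are switched consecutively.

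The joint density in the cut model is therefore $\prod_Dq_D$ with these constants substituted for the corresponding outside parents. So $Q$ is identified.

**Step 2: Each $x_{i-1}$ reaches only $z_i$.** Let $R_i$ be the set of nodes on paths from $S_i$ to $z_i$. Their indices lie in $(z_{i-1},z_i]$, so the $R_i$ are disjoint.

Every edge $r\to c$ with $r\in R_i\setminus\{z_i\}$ has $c\in R_i$. To see this, join a path from $S_i$ to $r$, the edge $r\to c$, and a path from $c$ to $Y$. The result contains $z_i$, and since $z_i>r$, it does so at or after $c$.

In the cut model no equation uses $V_{z_i}$. It follows that $x_{i-1}$ affects only the nodes in $R_i$. It also follows that $V_{z_1},\ldots,V_{z_m}$ are independent given $U$ and the other variables. Thus

$$Q(y\mid x,x')=E\prod_{i=1}^m\Psi_i,\qquad \Psi_i=F_{z_i}(y_i\mid\text{arguments of equation }z_i,\ U_{z_i}),$$

and $\Psi_i$ depends on $x$ only through $x_{i-1}$.

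**Step 3: Differentiate.** By the chain rule,

$$\frac{\partial\Psi_i}{\partial x_{i-1}}=-\sum_\sigma K_{e(\sigma)}(y_i\mid\cdot)\prod_{e\in\sigma,\ e\ne e(\sigma)}b_e. \tag{B.1}$$

Here $\sigma$ ranges over the paths from $z_{i-1}$ through $S_i$ to $z_i$, and $e(\sigma)$ is the last edge of $\sigma$.

The $K_e$ are bounded, and the slopes for different $i$ are dominated by functions of different errors. So we may differentiate under the expectation once in each $x_{i-1}$. Choosing one $\sigma$ for each $i$ is the same as choosing a path $\pi\in\mathcal C$.

Given $U$, apply Lemma A.2 to the variables other than $z_1,\ldots,z_m$, with $\xi=\prod_iK_{e(\sigma_i)}$. We obtain

$$(-1)^m\frac{\partial^mQ}{\partial x_0\cdots\partial x_{m-1}}=\sum_{\pi\in\mathcal C}E\int\prod_{e\in\pi}K_e\prod_{l\notin\pi}k_l\prod_{l\notin\{z_1,\ldots,z_m\}}dv_l, \tag{B.2}$$

where $v_{z_i}=y_i$ and the arguments are those of the cut model. Setting $x_0=a$ and $x_i=x_i'=y_i$ restores the original arguments. Integrating over $y$ and using (A.2) gives (3.3).

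**Step 4: Binary treatment.** Only $\Psi_1$ changes while the equations in $S_1$ are switched. Write its total change as the sum of its changes at the switches of the nodes $j\in S_1$.

- If $j=z_1$, the change is $-K_{0j}(y_1\mid\cdot)$.
- Otherwise it is the integral from $V_j^0$ to $V_j^1$ of the derivative of $\Psi_1$ in the value of $V_j$. That derivative is given by (B.1), with $\sigma$ ranging over the paths from $j$ to $z_1$.

Differentiate the other factors as in Step 3 and apply Lemma A.2. The switch of $j$ contributes the terms of (B.2) whose path begins with $0\to j$. Summing over $j$, restoring the arguments and integrating over $y$ gives $\theta_{\mathcal C}$ by (A.2). ∎

### B.2 A Lemma on Cells

Call two distinct children $c,c'$ of a node $u$ *tied* if they lie in the same district, or if one of them lies in the district of $u$.

An *exchange* replaces a segment $u\to c\to\cdots\to z$ of a path by a segment $u\to c'\to\cdots\to z$, where $c$ and $c'$ are tied and the two segments meet only at $u$ and $z$. One of $c,c'$ may equal $z$.

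**Lemma B.1.** *Any two paths in the same cell are connected by a sequence of exchanges.*

*Proof.* Let $S\subseteq\mathrm{ch}(u)$ contain a node $c$ that is tied to every other node of $S$. Let $d$ be the first node that lies on every path from $S$ to $Y$. We first show that all paths from $u$ through $S$ to $d$ are connected by exchanges. This is trivial if $S=\{c\}$, so suppose $|S|\ge2$.

There are two distinct such paths $P,P'$ that meet only at $u$ and $d$. If $d\in S$, take the edge $u\to d$ and a path through another node of $S$. If $d\notin S$, no single interior node lies on all such paths, by the choice of $d$, and Menger's theorem applies.

We may assume that $P$ begins with $u\to c$. If neither path does, follow a path from $c$ until it first meets $P\cup P'$, and use it to replace the initial part of the path it meets. The first nodes of $P$ and $P'$ after $u$ are then tied.

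Let $P''$ be any path from $u$ through $S$ to $d$. If it does not begin with $u\to c$, follow $P$ to its first node after $u$ that lies on $P''$, and exchange the initial segments. Now $P''$ agrees with $P$ up to some node $r\ne u$.

If $r\ne d$, make the same exchange using $P'$. Since $P'$ avoids the interior of $P$, the new path agrees with $P'$ up to a node later than $r$. Alternating between $P$ and $P'$, we reach one of them in finitely many steps. Finally, $P$ and $P'$ differ by one exchange. This proves the claim.

Now consider a bundle $S_i$ at $z_{i-1}$. Its nodes are pairwise tied, so the claim applies up to the first node $d_1$ that lies on all paths from $S_i$ to $Y$. If $d_1$ is free, then $d_1=z_i$.

Otherwise $d_1$ has a child in its own district, which is tied to all its other children. The claim then applies to $u=d_1$ and $S=\mathrm{ch}(d_1)$, up to the next node that lies on all paths from $S_i$ to $Y$. We continue until we reach $z_i$, and do this for each $i$. ∎

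### B.3 Necessity

Suppose $w$ is not constant on some cell. By Lemma B.1, there are paths $\pi,\pi'$ with $w(\pi)\ne w(\pi')$ that differ by one exchange. Let it occur at $u$, with $u\to c$ on $\pi$ and $u\to c'$ on $\pi'$. After relabeling, one of the following holds for a district $D$:

- **Case I:** $c,c'\in D$.
- **Case II:** $u,c\in D$ and $c'\notin D$.

We construct two models with the same observed law and different effects. The idea is to move a factor depending on $V_u$ from one equation of $D$ to another.

**Step 1: Two perturbations.** Increasing affine changes of scale multiply all effects by a common positive constant. So we may assume that the state space of each $V_j$, $j\ge1$, contains $[-1,1]$ in its interior.

Let $\zeta$ be smooth with compact support in $(-1,1)$ and $\int\zeta=1$. Let $r$ be smooth and bounded, with bounded derivative and $r(v)=v$ on $[-1,1]$.

For each node $i\ne u,Y$, choose a child $s(i)$, following $\pi$ or $\pi'$ if $i$ lies on one of them. This is well defined because the exchanged segments have disjoint interiors. Consider functions of the form

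$$G_j=h_j(v_j)\prod_{i\in\mathrm{pa}(j)}r(v_i)^{n_{ij}} .$$

By default, $h_j=-\zeta$, $n_{ij}=\mathbb 1\{j=s(i)\}$ for $i\ne u$, and $n_{uj}=0$. Define two systems $G$ and $\tilde G$ by the following changes to the default:

| | $G$ | $\tilde G$ |
|---|---|---|
| Case I | $n_{uc}=1$ | $n_{uc'}=1$ |
| Case II | $n_{uc'}=1$, $h_u(v)=v\zeta'(v)-\zeta(v)$ | $n_{uc}=n_{uc'}=1$, $h_u=\zeta'$ |

In both cases,

$$G_j=\tilde G_j\ \text{ for }j\notin D,\qquad \prod_{j\in D}\partial_jG_j=\prod_{j\in D}\partial_j\tilde G_j. \tag{B.3}$$

In Case II the second identity uses $(v\zeta'-\zeta)'=v\zeta''$.

**Step 2: The perturbations have different effects.** The functional $\Lambda=\sum_\rho w(\rho)\Lambda_\rho$ is linear in each $F_j$, when we read $k_j$ as $\partial_jF_j$. So it can be evaluated at $G$ and $\tilde G$.

For each path $\rho$, the integral (3.1) factors over the nodes. Put $n_i=\sum_jn_{ij}$. The factors are as follows.

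- A node $i\notin\rho$ contributes $\int h_i'(v)\,v^{n_i}\,dv$.
- An interior node $i$ of $\rho$, followed on $\rho$ by $l$, contributes $-n_{il}\int h_i(v)\,v^{n_i-1}\,dv$.
- The node $Y$ contributes $\int h_Y=-1$.
- The node $A$, followed on $\rho$ by $l$, contributes $-n_{0l}$.

The last statement holds for both types of treatment, because exactly one $G_j$ depends on $a$, and it is proportional to $a$.

Only paths with $n_{il}=1$ on every edge contribute, and these are among $\pi$ and $\pi'$. On such a path, $A$ and $Y$ together contribute 1. Every other node with $h_i=-\zeta$ and $n_i=1$ also contributes 1.

In Case I it follows that $\Lambda(G)=w(\pi)$ and $\Lambda(\tilde G)=w(\pi')$.

In Case II, node $u$ contributes $-\int(v\zeta'-\zeta)=2$ under $G$, and $-\int v\zeta'=1$ to each of the two paths under $\tilde G$. So $\Lambda(G)=2w(\pi')$ and $\Lambda(\tilde G)=w(\pi)+w(\pi')$.

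In both cases $\Lambda(G)-\Lambda(\tilde G)$ is nonzero and does not depend on the dose.

**Step 3: Two causal models.** We use a parity device, as in Shpitser and Pearl (2006). Put independent uniform signs on the edges of a bidirected spanning tree of $D$, and make all other unmeasured causes constant. For $j\in D$, let $\chi_j$ be the product of the signs at $j$. For $j\notin D$, put $\chi_j=1$.

For $B\subseteq D$, the mean of $\prod_{j\in B}\chi_j$ is 1 if $B=\emptyset$ or $B=D$. It is 0 otherwise, because some tree edge has exactly one endpoint in $B$.

Let $\Phi_j$ be a distribution function with a positive, bounded, continuous density on the state space of $V_j$. Define

$$F_j=\Phi_j+\eta_j\chi_jG_j,\qquad \tilde F_j=\Phi_j+\eta_j\chi_j\tilde G_j .$$

The perturbations are compactly supported in $v_j$ and have bounded derivatives. For small $\eta_j$, these are therefore distribution functions with positive densities. Generate $V_j$ by applying their inverses to independent uniform errors. The slopes equal $K_{ij}/k_j$ and are bounded, as are the changes caused by a binary treatment. So both models satisfy Assumption 3.1.

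In the first model,

$$q_D=\prod_{j\in D}\Phi_j'+\prod_{j\in D}\eta_j\,\partial_jG_j .$$

By (B.3), the second model has the same $q_D$ and the same equations outside $D$. Hence the observed laws agree.

By (A.2) and multilinearity, the difference between the two effects is a polynomial in $(\eta_1,\ldots,\eta_N)$. The coefficient of $\eta_1\cdots\eta_N$ is $\Lambda(G)-\Lambda(\tilde G)\neq0$. This holds for a binary treatment, at each dose, and after integration over the dose. A nonzero polynomial takes nonzero values arbitrarily near the origin, so the effect is not identified. ∎

## Appendix C. Proof of Uniqueness (Theorem 3.4)

**Part (a).** Any smooth $\Theta$ can be written as

$$\Theta(a,a')=\Theta_1(a)+\Theta_2(a')+(a-a')^2R(a,a'), \tag{C.1}$$

where $\Theta_2(a')=\int_0^{a'}\partial_2\Theta(s,s)\,ds$, $\Theta_1(a)=\Theta(a,a)-\Theta_2(a)$, and $R$ is smooth. Indeed, $\Theta-\Theta_1-\Theta_2$ and its derivative in $a'$ vanish on the diagonal, and Taylor's formula applies.

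The function $\Theta(a,a)=E(Y\mid A=a)$ is identified. By Proposition 2.1 and dominated convergence, $\partial_2\Theta(a,a)=\sum_{\pi\in\Pi}\tau_\pi(a)$, which is identified by Theorem 3.1. So $\Theta_1$ and $\Theta_2$ are identified, and so is any $\mathcal T$ that vanishes on the last term of (C.1).

For the converse, let $(\xi_1,\xi_2,\xi_3)$ be uniform on the unit sphere. For $\lambda\in\{0,1\}$, put

$$L(a)=\xi_1\cos\lambda a+\xi_2\sin\lambda a .$$

Then $L(a)$ is uniform on $[-1,1]$ for all $a$ and $\lambda$, and $E\{L(a)L(a')\}=\cos\{\lambda(a-a')\}/3$.

Let $\alpha_1,\alpha_2$ be polynomials with $|\alpha_2|<1$ on $[0,1]$. Generate $M$ by the quantile transform of the density $\{1+\alpha_2(A)Lm\}/2$ on $[-1,1]$. Let $Y=\alpha_1(A)LM+\varepsilon_Y$ with a standard normal error. Assumption 3.1 holds, the observed law does not depend on $\lambda$, and

$$\Theta(a,a')=\alpha_1(a)\,\alpha_2(a')\cos\{\lambda(a-a')\}/9 .$$

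An identified $\mathcal T$ must therefore vanish on $\alpha_1(a)\alpha_2(a')\{1-\cos(a-a')\}$. By linearity, continuity and the density of polynomials in $C^\infty([0,1]^2)$, it vanishes on all smooth multiples of $1-\cos(a-a')$. These are exactly the smooth multiples of $(a-a')^2$, because the ratio of the two functions is smooth and positive on the square.

Under the two additional conditions, (C.1) gives

$$\mathcal T(\Theta)=0+\Theta_2(1)-\Theta_2(0)=\theta_\Pi .$$

**Part (b).** Every joint law of $\{L(0),L(1)\}$ with the given marginals is allowed, since we may take $\varepsilon_L$ to be this pair.

Perturb the independent coupling by a small multiple of $\xi(l)\tilde\xi(l')$, where $\xi$ and $\tilde\xi$ are continuous, compactly supported in $(-1,1)$, and integrate to zero. The marginals do not change, so $\iint\kappa\,\xi\,\tilde\xi=0$.

Letting $\xi$ and $\tilde\xi$ approach differences of point masses shows that $\kappa$ is a function of $l$ plus a function of $l'$. Since $\kappa(l,l)=0$, we have $\kappa(l,l')=\Gamma(l')-\Gamma(l)$ for some $\Gamma$.

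First-order agreement gives $\Gamma'(s)=\partial_2c(s,s)$. This is the mean of $b_{LM}b_{MY}$ when $L$ is set to $s$ and the later equations receive $A=1$. Since $\varepsilon_L$ is independent of the later errors,

$$E\kappa\{L(0),L(1)\}=E\int_{L(0)}^{L(1)}\partial_2c(s,s)\,ds=\theta_{A\to L\to M\to Y}.\qquad∎$$

## Appendix D. Proofs for Estimation

### D.1 Lemmas on Multiple Robustness

**Lemma D.1.** *Let $\delta=(\delta^0,\delta^1)$ be continuously differentiable in $(v_1,\ldots,v_l)$ and vanish at $v_l=0$. Then*

$$\Lambda(F_1,\ldots,F_{l-1},\delta,F_{l+1},\ldots,F_N)=\sum_{a}\int\gamma_l^a\,\partial_l\delta^a\,dv_1\cdots dv_l .$$

*Proof.* Consider one path $\pi$ with first edge $0\to j$. Nodes before $j$ use arm 0, and nodes after $j$ use arm 1. If $l\notin\pi$, the claim is immediate.

If $l=j$, the left side is $\int W_{\pi l}(\delta^0-\delta^1)$. Substitute $\delta^a=\int_0^{v_l}\partial_l\delta^a$ and apply Fubini's theorem.

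If $(i\to l)\in\pi$ with $i\ge1$, the left side is $-\int W_{\pi l}\,\partial_i\delta^1$. The factor of node $i$ in $W_{\pi l}$ vanishes at $v_i\in\{0,1\}$, because $F_i$ is identically 0 or 1 there. Integration by parts gives $\int(\partial_iW_{\pi l})\,\delta^1$, and we conclude as in the previous case. ∎

**Lemma D.2.** *For any fixed $(\hat F,\hat g)$ satisfying the bounds in Assumption 4.1,*

$$|E\phi(\hat F,\hat g)-\theta|\le C'\sum_{0\le i<l\le N}e_ie_l ,$$

*where $C'$ depends only on $C$, $N$ and $w$.*

*Proof.* Put $\delta_l=F_l-\hat F_l$. Given an eligible $H$, the $l$th correction term in (4.1) has mean

$$\sum_a\int\rho_l^a\,\hat\gamma_l^a\,\partial_l\delta_l^a\,dv_1\cdots dv_l,\qquad \rho_l^a=\frac{g(a)\prod_{i<l}k_i^a}{\hat g(a)\prod_{i<l}\hat k_i^a}.$$

The function $\hat\gamma_l^a$ is bounded, and $|\rho_l^a-1|$ is at most a constant times $|g-\hat g|+\sum_{i<l}|k_i^a-\hat k_i^a|$. By the Cauchy–Schwarz inequality, replacing $\rho_l^a$ by 1 changes the overall mean by at most a constant times $\sum_{i<l}e_ie_l$.

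After this replacement, Lemma D.1 shows that the term equals $\Lambda(\hat F_1,\ldots,\delta_l,\ldots,\hat F_N)$. So $\Lambda(\hat F)$ and the correction terms together give the terms of order zero and one in the multilinear expansion of $\Lambda(F)=\Lambda(\hat F+\delta)$.

Each remaining term contains $\delta_i$ and $\delta_l$, or their first derivatives, for two distinct indices $i$ and $l$. All its other factors are bounded. Since $\delta_l$ vanishes at $v_l=0$, we have $\|\delta_l\|\le e_l$. The Cauchy–Schwarz inequality therefore bounds the mean of each such term by a constant times $e_ie_l$. ∎

### D.2 Proof of Theorem 4.1

Consider submodels $P_\epsilon$ that perturb the law of $H$ and the propensity score in bounded directions, and replace $k_l$ by $k_l+\epsilon\dot k_l$. Here $\dot k_l$ is smooth in $v$, has bounded derivatives, and satisfies $\int\dot k_l\,dv_l=0$.

These laws satisfy Assumption 4.1 for small $\epsilon$, with a larger constant. Each arises from a model satisfying Assumption 3.1, by the quantile transform. Their scores span a dense subspace of the nonparametric tangent space.

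Apply Lemma D.2 with $P_\epsilon$ as the truth and the nuisance functions of $P_0$ as the estimates. This gives

$$\theta(P_\epsilon)=E_{P_\epsilon}\phi(F,g)+O(\epsilon^2).$$

So the derivative of $\theta(P_\epsilon)$ at zero is the covariance of $\phi(F,g)$ with the score.

Finally, $\phi(F,g)-\theta$ is the sum of a mean-zero function of $H$ and, for each $l$, a term with mean zero given the variables preceding $V_l$. It therefore lies in the tangent space and is the efficient influence function. ∎

### D.3 Proof of Theorem 4.2

Condition on the data outside one fold. The function $\phi(\hat F,\hat g)$ is bounded, so its average over the fold differs from its conditional mean by $O_P(n^{-1/2})$. Lemma D.2 bounds the bias. Summing over the folds proves the first claim.

The function $\phi$ is built from $g$ and the derivatives of $F$ up to order two, using products, integrals and division by quantities bounded away from zero. All these inputs are bounded. The consistency assumptions therefore imply that $\phi(\hat F,\hat g)-\phi(F,g)\to0$ in $L_2$, in probability.

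By Chebyshev's inequality, the centered fold average of this difference is $o_P(n^{-1/2})$. The bias is $o_P(n^{-1/2})$ by Lemma D.2. Hence $\tilde\theta$ equals the sample mean of $\phi(F,g)$ up to $o_P(n^{-1/2})$, and the central limit theorem applies. The same $L_2$ convergence, with boundedness, gives consistency of the sample variance. ∎
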